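\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[hmargin=3.5cm,foot=0.7cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nc}{nc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sfg}{\mathsf{g}}
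\newcommand{\Orth}{\mathrm{O}}

\title{Angular valuations and local kinematic formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smooth valuations on a Riemannian manifold whose action preserves the angular curvature measures are classified. Below the middle degree they are the linear combinations of intrinsic volumes. From the middle degree on there are infinitely many more, parametrized by trace-free double forms. The proof takes place in the graded module associated with the filtration of curvature measures. The description of translation-invariant curvature measures used there also leads to closed local kinematic formulas valid in every isotropic space.
\end{abstract}

\maketitle

\section{Introduction}

Under the product discovered by S.~Alesker, the smooth valuations on a manifold $M$ form a commutative algebra $\calV(M)$ \cite{A1,A2,AF,A4}. Their local counterparts, the smooth curvature measures, form a module $\calC(M)$ over this algebra \cite{BFS}. In isotropic spaces these structures govern the kinematic formulas, and this is how the integral geometry of complex space forms \cite{BF,BFS} and of the exceptional spheres \cite{SW} was worked out. On a general Riemannian manifold much less is known about the module. The available results concern the Lipschitz--Killing algebra $\LK(M)$, spanned by the intrinsic volumes $\mu_0,\ldots,\mu_n$ \cite{FW,W}, and its K\"ahler analogue \cite{BFSW}.

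A Riemannian metric singles out a large subspace of $\calC(M)$. A translation-invariant curvature measure on a euclidean space is called \emph{angular} if on polytopes it has the form
\begin{equation}\label{eq_angular}
 \Phi(P,U)=\sum_F c(F)\,\gamma(F,P)\vol(F\cap U).
\end{equation}
Here $F$ runs over the faces of $P$, $\gamma(F,P)$ is the exterior angle, and $c(F)$ depends only on the linear subspace parallel to $F$. A curvature measure on $M$ is angular if its transfer to each tangent space is. The space of these measures is denoted by $\calA(M)$. It contains Federer's curvature measures, in particular the Gauss--Bonnet measure $C_0$. A valuation $\mu$ is called \emph{angular} if
$$\mu\cdot\calA(M)\subset\calA(M).$$
A.~Bernig, J.H.G.~Fu, and G.~Solanes \cite{BFS} conjectured that the intrinsic volumes are angular, and this was proved by T.~Wannerer \cite{W}. What remained open is the converse:

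\bigskip

\textit{Is every angular valuation a linear combination of intrinsic volumes?}

\bigskip

A positive answer has been the expected one, see \cite{BFS,BFS2,W}. The problem was solved in \cite{BFS2} for invariant valuations and curvature measures on complex space forms. To our knowledge it has not been treated without invariance assumptions.

In this paper we determine the angular valuations on every Riemannian manifold. Let $\calW_j$ be the bundle of trace-free symmetric double forms of bidegree $(j,j)$ satisfying the Bianchi identity. For $j=2$ these are the tensors with the symmetries of the Weyl tensor. A section $W$ of $\calW_j$ is a function on the $j$-planes tangent to $M$. It defines an angular curvature measure of degree $n-j$, whose globalization we denote by $\nu_W$.

\begin{Theorem}\label{Theorem_angular}
For every smooth valuation $\mu$ on a connected Riemannian manifold $M$ of dimension $n\geq2$ the following are equivalent:
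\begin{enumerate}[i)]
 \item $\mu$ is angular
 \item the curvature measure $\mu\cdot C_0$ is angular
 \item there exist constants $c_k$, smooth sections $W_j$ of $\calW_j$, and a valuation $\lambda\in\calV_{n-1}(M)$ with even symbol such that
 $$\mu=\sum_{k=0}^{n-2}c_k\,\mu_k+\sum_{2\leq j\leq n/2}\nu_{W_j}+\lambda.$$
\end{enumerate}
The decomposition in iii) is unique.
\end{Theorem}

Here $\calV(M)=\calV_0\supset\cdots\supset\calV_n$ is Alesker's filtration. On a smooth domain, $\lambda$ is the integral over the boundary of a function of the tangent hyperplane, plus a smooth measure. Such valuations are angular simply by parity. The valuations $\nu_W$ are less expected. They exist on every manifold of dimension at least $4$, and $W$ does not have to satisfy any differential equation. Constant $W$ give translation-invariant examples in $\R^n$, and the Weyl tensor gives an isometry-invariant one wherever it does not vanish. So the answer to the question is negative, but it is positive in the lower half of the filtration and after stabilization.

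\begin{Corollary}\label{Corollary_stable}\mbox{}
\begin{enumerate}[i)]
\item Every angular valuation is congruent to an element of $\LK(M)$ modulo $\calV_{\lceil n/2\rceil}$, and this index cannot be increased.
\item A valuation on $M$ belongs to $\LK(M)$ if and only if it is the pull-back of an angular valuation under an isometric immersion into a connected Riemannian manifold of dimension greater than $2n$.
\end{enumerate}
\end{Corollary}

The method comes from the work of Solanes and Wannerer \cite{SW}. They filter $\calC(M)$ and identify the associated graded module with the sections of the bundle of translation-invariant curvature measures. This turns the leading term of our problem into a question about a single tangent space, which we answer by restricting to subspaces. Two further devices of \cite{SW} control the lower order terms. The Euler--Verdier involution allows us to skip one step of the filtration, and affine test functions detect curvature measures that are invisible after globalization.

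To work in a tangent space we describe translation-invariant curvature measures by densities on the unit sphere. This description has a second consequence. Let $(M,G)$ be a Riemannian isotropic space, i.e.\ $G$ is a group of isometries acting transitively on the sphere bundle. Local kinematic formulas exist in every such space \cite{Fu90}. They have been computed for the isotropy groups $\mathrm{SO}(n)$ \cite{Fe}, $\mathrm U(m)$ \cite{BFS,BFS2}, and $\mathrm{SU}(3)$ and $\mathrm G_2$ \cite{SW}, each time by arguments special to the group. We are not aware of general formulas, nor of any for the families of quaternionic groups or for $\mathrm{Spin}(9)$. Let $\B=\bigoplus_j\B_j$ be the commutative algebra of double forms of Section~\ref{sec_double}.

\begin{Theorem}\label{Theorem_local}
Let $(M,G)$ be a Riemannian isotropic space of dimension $n\geq 2$. For $0\leq j\leq n-1$, formula \eqref{eq_Theta} defines a $G$-invariant curvature measure $\Theta_j$ with values in $\B_j$. Its components span the invariant curvature measures of degree $n-j$, and
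$$\int_G\Theta_j(A\cap gB,U\cap gU')\,dg=\sum_{i=0}^j\Theta_i(A,U)\,\Theta_{j-i}(B,U').$$
\end{Theorem}

The one remaining invariant curvature measure, of degree $0$, is treated in Theorem~\ref{Theorem_principal}. For $\mathrm{SO}(n)$ this recovers Nijenhuis' observation \cite{Ni} that all constants in the kinematic formulas can be normalized to $1$. The passage from intersections to wedge products through the Fourier transform is modelled on the result of Faifman and Wannerer \cite{FaW} for valuations. For additive kinematic formulas of area measures a description by wedge products is due to Bernig \cite{Be}. Our formulas reduce each structure constant to a finite computation with polynomials. We do not tabulate these constants, nor do we give generators and relations for the resulting algebras.

\section{Background}

All valuations, curvature measures, and representations are complex. We denote by $V$ a euclidean space of dimension $n$ and by $S$ its unit sphere.

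\subsection{Double forms}\label{sec_double}
Multiply in $\bigwedge V\otimes\bigwedge V$ by $(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. The elements $v^2=v\otimes v$ with $v\in V$ generate a commutative graded algebra $\B=\bigoplus_{j=0}^n\B_j$. For a subspace $N$ with orthonormal basis $v_1,\ldots,v_j$ put
$$[N]=v_1^2\cdots v_j^2.$$
These elements span $\B_j$. Hence $\B_j^*$ is the space of functions on $\Gr_j(V)$ given by quadratic forms in the Pl\"ucker coordinates. It contains the constant function $1$. We identify $\B_n$ with $\C$ by means of $[V]$.

Put $\sfg=\sum_a e_a^2$ for an orthonormal basis $e_a$. The trace $\tr\colon\B_j^*\to\B_{j-1}^*$ is defined by $(\tr\beta)(b)=\beta(\sfg b)$, and $\calW_j$ denotes its kernel. Note that $\tr1=n-j+1$. The space $\calW_j$ is non-zero precisely for $2j\leq n$. It is then the irreducible $\Orth(n)$-module whose Young diagram $(2^j)$ has $j$ rows of length two. Moreover (cf.\ \cite{Ku}),
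\begin{equation}\label{eq_decomposition}
\B_j\cong\B_j^*\cong\B_{n-j}\cong\bigoplus_{p=0}^{\min(j,n-j)}\calW_p.
\end{equation}

The irreducible $\Orth(n)$-modules $V_\lambda$ are indexed by the diagrams with at most $n$ boxes in the first two columns. We need two classical rules, see \cite{GW,Pr}. Every constituent of $V_\lambda\otimes V$ arises from $\lambda$ by adding or removing one box. The restriction of $V_\lambda$ to $\Orth(n-1)$ is multiplicity free, and its constituents are given by the admissible diagrams that arise from $\lambda$ by removing at most one box from each column.

\subsection{Valuations and curvature measures}
Let $M$ be a Riemannian manifold of dimension $n$ with sphere bundle $\pi\colon SM\to M$ and contact form $\alpha$. Differential forms $\omega\in\Omega^{n-1}(SM)$ and $\eta\in\Omega^n(M)$, twisted by the orientation bundle, define a \emph{smooth curvature measure}
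$$[\omega,\eta](A,U)=\int_{\nc(A)\cap\pi^{-1}U}\omega+\int_{A\cap U}\eta.$$
Here $A$ is a compact submanifold with corners, $\nc(A)$ is its normal cycle, and $U$ is a Borel set. For $\Psi\in\calC(M)$ and $f\in C^\infty(M)$ we write $\Psi_f(A)=\int f\,d\Psi(A,\cdot)$ and $\glob\Psi=\Psi_1$. The functionals $\glob\Psi$ are the \emph{smooth valuations}. The Alesker product is continuous, has the Euler characteristic $\chi$ as unit, and determines the module structure through
\begin{equation}\label{eq_module}
(\mu\cdot\Psi)_f=\mu\cdot\Psi_f.
\end{equation}
Pull-backs under immersions commute with products and with $\glob$. So does the Euler--Verdier involution $\sigma[\omega,\eta]=(-1)^n[a^*\omega,\eta]$, where $a$ is the antipodal map of $SM$. See \cite{A2,BFS,SW} for these facts.

We denote by $\Val_k$ and $\Curv_k$ the translation-invariant smooth valuations and curvature measures of degree $k$ on $V$. On their even elements $\sigma$ acts by $(-1)^k$. An even $\phi\in\Val_k$ is determined by its Klain function, whose value at a $k$-plane is the density of the restriction of $\phi$ to that plane \cite{Kl}. Federer's curvature measure $\Delta_k\in\Curv_k$ is given by \eqref{eq_angular} with $c=1$ on the $k$-faces and $c=0$ on all others. It satisfies $\Delta_k=\mu_k\cdot\Delta_0$.

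The product enters through two formulas. Suppose first that $\mu=\int\chi(\,\cdot\cap X)\,dm(X)$ on $V$. Here $m$ is a smooth signed measure on the affine planes of some dimension, or a compactly supported one on the half-spaces. Then \cite{BFS,Fu16}
\begin{equation}\label{eq_crofton}
(\mu\cdot\Psi)(K,U)=\int\Psi(K\cap X,U)\,dm(X).
\end{equation}

For the second formula, split the tangent spaces of $SM$ by the Levi-Civita connection. Along the fiber over $x$, a form on $SM$ becomes an element of $\bigwedge T_x^*M\otimes\Omega(S_xM)$. In particular forms have a horizontal and a vertical degree. Recall that the Rumin differential is $D\omega=d(\omega+\alpha\wedge\zeta)$, where $d\alpha\wedge\zeta=-d\omega$ on $\ker\alpha$.

\begin{Proposition}[\cite{AB,Fu16}, in the form of {\cite[Section 2.1]{BFSW}}]\label{prop_fiberwise}
If $\mu=\glob[\omega_1,0]$ vanishes on points, then $\mu\cdot[\omega_2,\eta]=[\omega_3,\eta']$, where $\omega_3$ along $S_xM$ is a bilinear function of $D\omega_1$ and $\omega_2$ along $S_xM$. This bilinear map is the same for all $M$ and $x$, commutes with linear isometries, and adds horizontal degrees.
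\end{Proposition}

\subsection{Filtrations and the transfer map}
Freezing $\omega$ along $S_xM$ and $\eta$ at $x$ associates to $\Psi=[\omega,\eta]$ a translation-invariant curvature measure $\tau_x\Psi$ on $T_xM$. The \emph{transfer map} $\tau$ is a $C^\infty(M)$-linear bijection from $\calC(M)$ onto the smooth sections of $\Curv(TM)$, and it commutes with $\sigma$ \cite{BFS}. Let $\calC_k$ consist of the curvature measures whose transfer has no components of degree less than $k$, and let $\calV_k=\glob\calC_k$. For $x\in M$ put $\phi_t(y)=\exp_x(ty)$.

\begin{Theorem}[\cite{A1,A2,A4} and {\cite[Section 3.1]{SW}}]\label{thm_graded}\mbox{}
\begin{enumerate}[i)]
\item For $\Psi\in\calC_k$ and $\mu\in\calV_k$ the \emph{symbols}
$$\Xi_k(\Psi)_x=\lim_{t\to0}t^{-k}\phi_t^*\Psi,\qquad \Xi_k(\mu)_x=\lim_{t\to0}t^{-k}\phi_t^*\mu$$
exist in the smooth topology on bounded subsets of $T_xM$. The first is the component of degree $k$ of $\tau_x\Psi$, and $\Xi_k$ commutes with $\glob$.
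\item A valuation $\mu\in\calV_k$ lies in $\calV_{k+1}$ if and only if $\Xi_k(\mu)=0$.
\item $\calV_k\cdot\calC_l\subset\calC_{k+l}$ and $\Xi_{k+l}(\mu\cdot\Psi)=\Xi_k(\mu)\cdot\Xi_l(\Psi)$.
\end{enumerate}
\end{Theorem}

\subsection{Angular curvature measures}
For a face $F$ of a polytope let $N(F)$ be its normal cone and $N_F$ the linear span of $N(F)$. We write $\Phi_\beta$ for the functional \eqref{eq_angular} with $c(F)=\beta[N_F]$ on the faces of codimension $j$, where $\beta\in\B_j^*$.

\begin{Theorem}[Wannerer \cite{W}]\label{thm_wannerer}\mbox{}
\begin{enumerate}[i)]
\item For $2\leq j\leq n$, the angular elements of $\Curv_{n-j}$ are precisely the $\Phi_\beta$ with $\beta\in\B_j^*$.
\item Pull-backs under isometric immersions preserve angularity of curvature measures.
\item $\LK(M)\cdot\calA(M)\subset\calA(M)$.
\end{enumerate}
\end{Theorem}

Angular elements of $\Curv$ are even. Conversely, all even elements of $\Curv_{n-1}$ and all elements of $\Curv_n$ are angular. The Klain function of $\glob\Phi_\beta$ is $F\mapsto\beta[F^\perp]$.

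The Gauss--Bonnet measure $C_0$ is the pull-back of $\Delta_0$ under any isometric embedding of $M$ into euclidean space (cf.\ \cite{FW}). Thus $\glob C_0=\chi$. We put $C_k=\mu_k\cdot C_0$. Then
\begin{equation}\label{eq_Ck}
C_k\in\calA(M)\cap\calC_k,\qquad \Xi_k(C_k)=\Delta_k,\qquad\sigma C_k=(-1)^kC_k.
\end{equation}

\section{Angular valuations in euclidean space}

Here we solve the translation-invariant problem that appears as the leading term of Theorem~\ref{Theorem_angular}. We also record an identity for the Steiner point that will govern the next term.

\subsection{Densities}
For $\xi\in S$ and $1\leq j\leq n$ put $\B_j(\xi)=\xi^2\B_{j-1}$. This space is spanned by the $[N]$ with $\xi\in N$, and it is isomorphic to the space $\B_{j-1}$ of $\xi^\perp$.

\begin{Lemma}\label{lemma_density}
For each $\Phi\in\Curv_{n-j}$ there is a unique smooth section $\rho_\Phi$ of the bundle $\xi\mapsto\B_j(\xi)^*$ over $S$ such that
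\begin{equation}\label{eq_density}
\Phi(P,U)=\sum_{\dim F=n-j}\vol(F\cap U)\int_{N(F)\cap S}\rho_\Phi(\xi)[N_F]\,d\xi
\end{equation}
for all polytopes $P$. The map $\Phi\mapsto\rho_\Phi$ is a bijection onto the smooth sections. Moreover, $\Phi$ is angular if and only if $\rho_\Phi(\xi)[N]$ does not depend on $\xi\in N$.
\end{Lemma}
\begin{proof}
Write $\Phi=[\omega,0]$ with $\omega$ of bidegree $(n-j,j-1)$. The normal cycle of $P$ is the union of the sets $F\times(N(F)\cap S)$, and only faces of codimension $j$ contribute. Let $\nu$ be a unit $j$-vector spanning $N_F$. Up to a sign depending only on $n$ and $j$, the oriented tangent space of such a piece at $(x,\xi)$ is $(*\nu)\otimes\iota_\xi\nu$. Thus the integrand is a quadratic form in $\nu\in\xi\wedge\bigwedge^{j-1}V$. Both $*$ and $\iota_\xi$ are injective on this space, so every quadratic form arises from some $\omega$.

Normal cones can be arbitrarily thin around any $\xi\in N$. This gives the uniqueness of $\rho_\Phi$ and the last assertion. Finally, $\Phi$ is determined by its values on polytopes, by weak continuity.
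\end{proof}

\subsection{Products with $\Delta_0$}

\begin{Lemma}\label{lemma_codim2}
Let $n\geq3$ and $\beta\in\B_2^*$. If $\glob(\Phi_\beta)\cdot\Delta_0$ is angular, then the function $\tr\beta$ is constant.
\end{Lemma}
\begin{proof}
The $\beta$ satisfying the hypothesis form an $\Orth(n)$-submodule. In view of \eqref{eq_decomposition} we have to show that it does not contain the summand $\calW_1$. For a unit vector $v$ consider
$$\phi_v=\int_{\Gr_2(V)}|P_Lv|^2\int_{L^\perp}\chi(\,\cdot\cap(L+y))\,dy\,dL,$$
where $P_L$ is the orthogonal projection and $dL$ is the invariant probability measure. These even valuations span a quotient of $\calW_0\oplus\calW_1$. Since the functions on $\Gr_{n-2}(V)$ form a multiplicity free module, Klain's theorem shows that $\phi_v=\glob\Phi_\beta$ for some $\beta\in\calW_0\oplus\calW_1$. As $\mu_{n-2}\cdot\Delta_0$ is angular, it suffices to prove that $\phi_v\cdot\Delta_0$ is not.

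We compute its density $\rho$ from \eqref{eq_crofton}. For almost all $L$ and $y$, the vertices of $P\cap(L+y)$ are the intersections of $L+y$ with the faces $F$ of codimension $2$. Let $N=N_F$ and let $J$ be the Jacobian of $P_L\colon N\to L$. The set of $y$ for which $L+y$ meets $F\cap U$ has measure $J\vol(F\cap U)$. The normal cone of the vertex inside $L$ is $P_LN(F)$, and its angle is $\int_{N(F)\cap S}J|P_L\xi|^{-2}d\xi$.

Now let $\xi,f$ be an orthonormal basis of $N$, and $w,w'$ one of $L$ with $w\perp\xi$. Then $|P_L\xi|=|\langle w',\xi\rangle|$ and $J=|\langle w',\xi\rangle\langle w,f\rangle|$. Therefore
$$2\pi\rho(\xi)[N]=\mathbb E\left[\langle w,f\rangle^2\,|P_Lv|^2\right],$$
the expectation being over $L$. The vector $w$ is uniformly distributed on the unit sphere of $\xi^\perp$, so that
$$\mathbb E\langle w,f\rangle^2=\frac1{n-1},\qquad\mathbb E\langle w,f\rangle^4=\frac3{n^2-1}.$$
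Given $w$, the conditional mean of $\langle w',\xi\rangle^2=|P_L\xi|^2$ is $2/n$ by symmetry. The component of $w'$ orthogonal to $\xi$ is rotation invariant in $\{\xi,w\}^\perp$. Hence the conditional mean of $\langle w',f\rangle^2$ is $(1-\langle w,f\rangle^2)/n$. We obtain
$$2\pi\rho(\xi)[N]=\begin{cases}\dfrac2{n(n-1)}&\text{if }\xi=v,\\[3mm] \dfrac1{n(n-1)}+\dfrac3{n(n+1)}&\text{if }f=v.\end{cases}$$
These numbers differ for $n\geq3$, and both are attained on any plane $N$ containing $v$. By Lemma~\ref{lemma_density}, $\phi_v\cdot\Delta_0$ is not angular.
\end{proof}

\begin{Proposition}\label{prop_flat}
Let $0\leq k\leq n-2$ and $\phi\in\Val_k$. If $\phi\cdot\Delta_0$ is angular, then
$$\phi\cdot\Delta_0=c\,\Delta_k+\Phi_W$$
with $c\in\C$ and $W\in\calW_{n-k}$. In particular $\phi=c\mu_k$ if $2k<n$.
\end{Proposition}
\begin{proof}
The case $k=0$ is trivial. Let $k\geq1$ and $j=n-k$. By Theorem~\ref{thm_wannerer}, $\phi\cdot\Delta_0=\Phi_\beta$ with $\beta\in\B_j^*$, and so $\phi=\glob\Phi_\beta$. Let $E$ be a subspace of dimension $k+2$. Exterior angles do not depend on the ambient space. Hence the restriction of $\Phi_\beta$ to $E$ is $\Phi_{\beta'}$, where $\beta'[N]=\beta([N][E^\perp])$ for $2$-planes $N\subset E$. This restriction also equals $\glob(\Phi_{\beta'})\cdot\Delta_0$. By Lemma~\ref{lemma_codim2}, applied in $E$, the function
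$$(\tr\beta')[\R u]=(\tr\beta)[\R u\oplus E^\perp]$$
does not depend on the unit vector $u\in E$. So $\tr\beta$ takes the same value on any two $(j-1)$-planes that share a $(j-2)$-plane. It follows that $\tr\beta$ is constant. Since $\tr1\neq0$, we get $\beta=c+W$ with $\tr W=0$.
\end{proof}

\subsection{The Steiner point}
Let $x_1,\ldots,x_n$ be orthonormal coordinates on $V$. The valuations $s_a=(\Delta_0)_{x_a}$ are the coordinates of the Steiner point $s$.

\begin{Lemma}\label{lemma_steiner}
For $n\geq2$,
$$\sum_{a=1}^n\left(s_a\cdot s_a-(\Delta_0)_{x_a^2}\right)=\frac1{2\pi}\,\mu_2.$$
\end{Lemma}
\begin{proof}
A translation by $y$ adds $2y_as_a+y_a^2\chi$ to both $s_a\cdot s_a$ and $(\Delta_0)_{x_a^2}$. Hence the left-hand side is translation-invariant. It is also $\Orth(n)$-invariant and homogeneous of degree $2$, so it is a multiple of $\mu_2$. After restricting to a coordinate plane we may assume $n=2$ and evaluate on the unit disc $K$.

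In the plane $s_a=\frac1\pi\int_S\xi_a\,h(\xi)\,d\xi$, where $h$ is the support function. On bodies near $K$ we may therefore write
$$s_a=\frac1\pi\int_S\xi_a\int_\R\chi\big(\,\cdot\cap\{\langle\xi,\cdot\rangle\geq t\}\big)\,\kappa(t)\,dt\,d\xi$$
with a cutoff function $\kappa$ equal to $1$ on $[-2,2]$. The segment $K\cap\{x_1\geq\cos\theta\}$ has $s_1=(\sin\theta+(\pi-\theta)\cos\theta)/\pi$, and $s(K)=0$. By \eqref{eq_crofton},
$$\sum_a(s_a\cdot s_a)(K)=\frac2\pi\int_0^\pi\big(\sin\theta+(\pi-\theta)\cos\theta\big)\sin\theta\,d\theta=\frac32.$$
Since $(\Delta_0)_{|x|^2}(K)=1$ and $\mu_2(K)=\pi$, the lemma follows.
\end{proof}

\section{Angular valuations on Riemannian manifolds}

Proposition~\ref{prop_flat} leaves two kinds of candidates for the symbol of an angular valuation. We show that the trace-free ones always lift, whereas $c\mu_k$ lifts only if $c$ is constant.

\subsection{Trace-free double forms}
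The next lemma can also be read off from the decomposition of $\Curv$ into irreducible modules \cite{Sa}.

\begin{Lemma}\label{lemma_boxes}
Let $1\leq i\leq j\leq n/2$ and $q\leq2(j-i)$. The image of every $\Orth(n)$-equivariant linear map $\calW_j\otimes V^{\otimes q}\to\Curv_{n-i}$ consists of angular curvature measures.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lemma_density} and \eqref{eq_decomposition}, $\Curv_{n-i}$ is induced from the $\Orth(n-1)$-module with diagrams $(2^p)$, $0\leq p\leq i-1$, each occurring once. We apply Frobenius reciprocity and the branching rule. First, every diagram in $\Curv_{n-i}$ has at most $i$ rows. Second, $(2^i)$ occurs exactly once, because its restriction contains $(2^{i-1})$ and no smaller $(2^p)$. This single copy is $\{\Phi_W\colon W\in\calW_i\}$.

A diagram in $\calW_j\otimes V^{\otimes q}$ differs from $(2^j)$ in at most $2(j-i)$ boxes. If it has at most $i$ rows, then the last $j-i$ rows of $(2^j)$ account for all of these. So it equals $(2^i)$.
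\end{proof}

Let $W$ be a smooth section of the bundle $\calW_j$ over $M$. We denote by $\Phi_W$ the curvature measure with $\tau_x\Phi_W=\Phi_{W_x}$, and put $\nu_W=\glob\Phi_W$. Then $\nu_W\in\calV_{n-j}$, and its symbol at $x$ is $\glob\Phi_{W_x}$.

\begin{Proposition}\label{prop_lift}
For $2\leq j\leq n/2$ the valuation $\nu_W$ is angular.
\end{Proposition}
\begin{proof}
Put $k=n-j$ and let $R$ be the curvature tensor. We say that a form on $SM$ has \emph{weight} $r$ if it has horizontal degree $k+r$ and is given along each fiber by a finite sum of terms
\begin{equation}\label{eq_weight}
L\big(\nabla^aW\otimes\nabla^{b_1}R\otimes\cdots\otimes\nabla^{b_s}R\big),\qquad a+\sum_{\iota=1}^s(b_\iota+2)=r.
\end{equation}
Here the $L$ are $\Orth(n)$-equivariant linear maps that do not depend on the point. The argument of $L$ lies in $\calW_j\otimes V^{\otimes q}$ with
\begin{equation}\label{eq_count}
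q=a+\sum_{\iota=1}^s(b_\iota+4)\leq2r.
\end{equation}

We may write $\Phi_W=[\omega,0]$ with $\omega$ of weight $0$. The exterior derivative on $SM$ is the sum of the vertical derivative, the horizontal covariant derivative, and a contraction with $R$. These raise the weight by $0$, $1$, and $2$. The forms $\alpha$ and $d\alpha$ both have horizontal degree $1$, and they are the same along every fiber. So the passage from $d\omega$ to $\alpha\wedge\zeta$ in the definition of the Rumin differential is fiberwise linear, equivariant, and preserves the horizontal degree. Thus $D\omega$ is a sum of forms of weights $r\geq0$.

Now let $\Psi\in\calA(M)$. We must show that the component of degree $n-i$ of $\tau_x(\nu_W\cdot\Psi)$ is angular for each $i\geq1$. Since $k\geq2$, components of $\tau_x\Psi$ of degree $n-1$ or $n$ do not contribute. The component of degree $l\leq n-2$ is given by an element of $\B_{n-l}^*$, and by \eqref{eq_decomposition} this module is a direct summand of $V^{\otimes2l}$.

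As $\nu_W$ vanishes on points, Proposition~\ref{prop_fiberwise} applies. It shows that the component in question is a sum of contributions indexed by $r,l$ with $k+r+l=n-i$. Each is the value of an equivariant linear map
$$\calW_j\otimes V^{\otimes q}\otimes V^{\otimes2l}\to\Curv_{n-i}.$$
By \eqref{eq_count} we have $q+2l\leq2(r+l)=2(j-i)$. Lemma~\ref{lemma_boxes} completes the proof.
\end{proof}

\subsection{The scalar part}

\begin{Proposition}\label{prop_constant}
Let $0\leq k\leq n-2$. Suppose that $\mu\in\calV_k$ has symbol $c\mu_k$ with $c\in C^\infty(M)$, and that $\mu\cdot C_0$ is angular. Then $dc=0$.
\end{Proposition}
\begin{proof}
Taking real and imaginary parts, we may assume that $c$ is real. Since $\sigma$ fixes $C_0$ and preserves $\calA(M)$, we may also replace $\mu$ by $\frac12(\mu+(-1)^k\sigma\mu)$. This does not change the symbol, and gives $\sigma\mu=(-1)^k\mu$.

By \eqref{eq_Ck} and Theorem~\ref{thm_graded}, the curvature measure $\mu\cdot C_0-cC_k$ is angular and lies in $\calC_{k+1}$. The involution acts on it by $(-1)^k$. Its component of degree $k+1$ is even, so $\sigma$ acts on that component by $(-1)^{k+1}$. Therefore
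$$\mu\cdot C_0-cC_k\in\calC_{k+2}.$$
Globalizing, we get $\mu-(C_k)_c\in\calV_{k+2}$. Combining the two statements yields
$$\Omega:=(C_k)_c\cdot C_0-cC_k\in\calC_{k+2}.$$

Fix $x\in M$. Since $(C_k)_1\cdot C_0=C_k$, the measure $\Omega$ does not change if $c$ is replaced by $f=c-c(x)$. By \eqref{eq_module},
$$\Omega_f=(C_k)_f\cdot(C_0)_f-(C_k)_{f^2}.$$
We blow up this identity at $x$. On the one hand $t^{-k-2}\phi_t^*\Omega$ converges and $f\circ\phi_t\to0$, so that $t^{-k-2}\phi_t^*(\Omega_f)\to0$. On the other hand $t^{-1}f\circ\phi_t$ converges to the linear function $\ell=dc_x$. By \eqref{eq_Ck} and the continuity of the product,
$$0=(\Delta_k)_\ell\cdot(\Delta_0)_\ell-(\Delta_k)_{\ell^2}=\mu_k\cdot\big((\Delta_0)_\ell\cdot(\Delta_0)_\ell-(\Delta_0)_{\ell^2}\big).$$
Suppose $\ell\neq0$. After rotating and rescaling, the same identity holds for each coordinate function $x_a$. Summing over $a$, Lemma~\ref{lemma_steiner} gives $\mu_k\cdot\mu_2=0$ on $T_xM$. This is false, since $k+2\leq n$.
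\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{Theorem_angular}]
We begin with $iii)\Rightarrow i)$. The valuations $\mu_k$ and $\nu_{W_j}$ are angular by Theorem~\ref{thm_wannerer} and Proposition~\ref{prop_lift}. Let $\lambda\in\calV_{n-1}$ have even symbol and let $\Psi\in\calA(M)$. Then $\lambda\cdot\Psi\in\calC_{n-1}$, and its symbol $\Xi_{n-1}(\lambda)\cdot\Xi_0(\Psi)$ is even. Hence $\lambda\cdot\Psi$ is angular.

The implication $i)\Rightarrow ii)$ is trivial. We prove $ii)\Rightarrow iii)$ for $\mu\in\calV_k$ by descending induction on $k$. By Theorem~\ref{thm_graded}, the curvature measure
$$\Xi_k(\mu)_x\cdot\Delta_0=\Xi_k(\mu\cdot C_0)_x$$
is angular for every $x$. In particular its globalization $\Xi_k(\mu)_x$ is even. This settles the case $k=n-1$.

Let $k\leq n-2$. Proposition~\ref{prop_flat} provides a function $c$ and a section $W$ of $\calW_{n-k}$ with $\Xi_k(\mu)=c\mu_k+\Xi_k(\nu_W)$. Both are smooth, because they depend linearly on the transfer of $\mu\cdot C_0$. Moreover $W=0$ unless $n-k\leq n/2$. By Proposition~\ref{prop_lift}, the valuation $\mu-\nu_W$ again satisfies $ii)$. Since $M$ is connected, Proposition~\ref{prop_constant} shows that $c$ is constant. Now $\mu-\nu_W-c\mu_k$ lies in $\calV_{k+1}$ and satisfies $ii)$, so the induction hypothesis applies.

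Uniqueness follows by comparing the Klain functions of the symbols, in increasing order of $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary_stable}]
The valuations $\nu_{W_j}$ and $\lambda$ lie in $\calV_{\lceil n/2\rceil}$. To see that the index is optimal, take $W_j\neq0$ with $j=\lfloor n/2\rfloor$ if $n\geq4$. For $n=2,3$ take a $\lambda$ whose symbol is not a constant multiple of $\mu_{n-1}$.

Pull-backs preserve the filtration and the intrinsic volumes, and $\calV_k(M)=0$ for $k>n$. So by $i)$, an angular valuation on a connected manifold of dimension greater than $2n$ pulls back to an element of $\LK(M)$. For the converse embed $M$ into $M\times\R^{n+1}$.
\end{proof}

\section{Local kinematic formulas}

Let $(M,G)$ be a Riemannian isotropic space of dimension $n\geq2$. Fix $o\in M$, put $V=T_oM$, and let $H\subset\Orth(V)$ be the isotropy group. We normalize the Haar measure so that $\{g\colon o\in gU\}$ has measure $\vol(U)$. For every invariant curvature measure $\Phi$ there is a formula \cite{Fu90}
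$$\int_G\Phi(A\cap gB,U\cap gU')\,dg=K(\Phi)(A,U,B,U')$$
with $K(\Phi)\in\calC(M)^G\otimes\calC(M)^G$. The transfer map identifies $\calC(M)^G$ with $\Curv^H$. By the transfer principle \cite{Ho,BFS}, it identifies $K$ with the corresponding operator of $(V,H\ltimes V)$. Since curvature measures are determined by their values on polytopes, it suffices to prove the formulas below for polytopes in $V$.

\subsection{The translative formula}
To a polytope $P$ and a Borel set $U$ we associate the $\B$-valued measure on $V$
$$T(P,U)=\sum_F\vol(F\cap U)\,[N_F]\;\mathcal H^{\dim N_F}|_{N(F)}.$$
Its component $T_j$ in $\B_j$ is homogeneous, and $T_0=\vol(P\cap U)\delta_0$. By \eqref{eq_density} and polar coordinates, every $\Phi\in\Curv$ has the form
$$\Phi(P,U)=\langle\varphi,T(P,U)\rangle$$
with a Schwartz function $\varphi\colon V\to\B^*$. If $\Phi$ is $H$-invariant, then $\varphi$ can be chosen equivariant. For $\Delta_0$ we may take the standard Gaussian density, regarded as a function with values in $\B_n^*$.

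The following is the translative formula for polytopes \cite[Section 5.2]{ScW}, written as a convolution.

\begin{Lemma}\label{lemma_translative}
For polytopes $P,Q$, put $T=T(P,U)$ and $T'=T(Q,U')$. Then
$$\int_V\big\langle\varphi,T(P\cap(Q+y),U\cap(U'+y))\big\rangle\,dy=\iint\big\langle\varphi(\xi+\xi'),dT(\xi)\,dT'(\xi')\big\rangle,$$
where the values of $T$ and $T'$ are multiplied in $\B$. The right-hand side converges absolutely, uniformly under rotations of $P,U$ and of $Q,U'$.
\end{Lemma}
\begin{proof}
Let $F,F'$ be faces of $P,Q$. If $N_F\cap N_{F'}\neq0$, then $[N_F][N_{F'}]=0$, and $F$ and $F'+y$ are disjoint for almost all $y$. Otherwise let $J>0$ be the Jacobian of the addition map from $N_F\times N_{F'}$ onto $N=N_F+N_{F'}$. For almost all $y$, the faces of $P\cap(Q+y)$ are the non-empty sets $F\cap(F'+y)$ for such pairs, and their normal cones are $N(F)+N(F')$. Moreover,
$$\int_V\vol\big(F\cap U\cap((F'\cap U')+y)\big)\,dy=J\vol(F\cap U)\vol(F'\cap U').$$
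Since $[N_F][N_{F'}]=J^2[N]$, the pair $F,F'$ contributes
$$J\vol(F\cap U)\vol(F'\cap U')\int_{N(F)+N(F')}\varphi(\xi)[N]\,d\xi$$
to both sides. The same computation with $|\varphi|$ gives the last assertion.
\end{proof}

For $1\leq j\leq n$ let $\calT_j$ be the space of $H$-equivariant maps $a\colon V\setminus\{0\}\to\B_j$ that are homogeneous of degree $j-n$ and satisfy $a(\xi)\in\B_j(\xi)$ on $S$. As $H$ is transitive on $S$, these maps are smooth and $\calT_j$ is finite-dimensional. By Lemma~\ref{lemma_density}, $\calT_j$ is dual to $\Curv_{n-j}^H$. We define a $\calT_j$-valued invariant curvature measure $a_j$ on $M$ by
\begin{equation}\label{eq_aj}
\Phi(A,U)=\int_S\big\langle\rho_\Phi,a_j(A,U)\big\rangle\,d\xi,\qquad\Phi\in\Curv_{n-j}^H,
\end{equation}
and we put $a_0(A,U)=\vol(A\cap U)\delta_0$.

An $H$-equivariant measure on $S$ has a smooth density. So for a polytope $P$, the measure $a_j(P,U)\,d\xi$ is the average of $T_j(P,U)$ over $H$. We now average Lemma~\ref{lemma_translative} over rotations of $Q$. If $\varphi$ is equivariant, we may average over rotations of $P$ as well. By Fubini's theorem,
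\begin{equation}\label{eq_convolution}
\int_G\Phi(P\cap gQ,U\cap gU')\,dg=\sum_{i,j}\big\langle\varphi,\,a_i(P,U)*a_j(Q,U')\big\rangle
\end{equation}
for every $\Phi\in\Curv^H$. Thus the adjoint of $K$ is the convolution.

\subsection{The Fourier transform}
Write the restriction of $a\in\calT_j$ to $S$ as $\sum_ma^{(m)}$, where $a^{(m)}$ is a $\B_j$-valued spherical harmonic of degree $m$. The sum is finite, since each term lies in the finite-dimensional space of equivariant maps $S\to\B_j$.

Put $\hat f(x)=\int f(\xi)e^{-\sqrt{-1}\langle x,\xi\rangle}d\xi$. Let $Y$ be a spherical harmonic of degree $m$, extended to be homogeneous of degree $0$, and let $0<p<n$. Then the Fourier transform of $|\xi|^{p-n}Y$ is $\gamma_{p,m}|x|^{-p}Y$, where \cite[Theorem IV.4.1]{StW}
\begin{equation}\label{eq_gamma}
\gamma_{p,m}=(\sqrt{-1})^{-m}\,2^p\,\pi^{n/2}\,\frac{\Gamma\left(\frac{m+p}2\right)}{\Gamma\left(\frac{m+n-p}2\right)}.
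\end{equation}
For two such functions with exponents $p+p'<n$, the transform of the convolution is the product of the transforms. Indeed, $|\xi|^{p-n}Y$ is a superposition of the Schwartz functions $|\xi|^mYe^{-s|\xi|^2}$ with $s>0$, and all integrals involved converge absolutely.

Fix a unit vector $e\in V$. We set $\Theta_0(A,U)=\vol(A\cap U)$ and
\begin{equation}\label{eq_Theta}
\Theta_j(A,U)=\sum_m\gamma_{j,m}\,a_j^{(m)}(A,U)(e),\qquad1\leq j\leq n-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Theorem_local}]
By \eqref{eq_gamma}, $\Theta_j$ is the value at $e$ of the Fourier transform of $a_j$. The transform is equivariant and homogeneous, so it is determined by this value. Hence $a\mapsto\hat a(e)$ is injective on $\calT_j$, and the components of $\Theta_j$ span $\Curv_{n-j}^H$.

Identity \eqref{eq_convolution} holds for every equivariant Schwartz function $\varphi$, with $\Phi$ the invariant curvature measure defined by $\varphi$. Both sides being equivariant, it follows that
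$$\int_Ga_j(P\cap gQ,U\cap gU')\,dg=\sum_{i=0}^ja_i(P,U)*a_{j-i}(Q,U').$$
For $j<n$ we take Fourier transforms and evaluate at $e$.
\end{proof}

\begin{Remark}
For $H=\mathrm{SO}(3)$ put $t=\sfg-e^2$. On $S$ one finds $a_1=\frac1{2\pi}\Delta_2\,\xi^2$ and $a_2=\frac14\Delta_1\,\xi^2\sfg$. Hence $\Theta_1=\frac\pi2\Delta_2\,t$ and $\Theta_2=\pi\Delta_1\,t^2$. The coefficient of $\Delta_2\otimes\Delta_2$ in $K(\Delta_1)$ is therefore $\pi/4$, the classical value.
\end{Remark}

\subsection{The local principal kinematic formula}
For $j=n$ the product of the Fourier transforms has to be regularized. We denote by $\Delta_0$ also the invariant curvature measure on $M$ whose transfer is $\Delta_0$, and we write $\psi=\Gamma'/\Gamma$.

\begin{Theorem}\label{Theorem_principal}
In every Riemannian isotropic space of dimension $n\geq2$,
\begin{multline*}
\int_G\Delta_0(A\cap gB,U\cap gU')\,dg=\Delta_0(A,U)\vol(B\cap U')+\vol(A\cap U)\Delta_0(B,U')\\
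+\sum_{i=1}^{n-1}\sum_mc_{i,m}\int_Sa_i^{(m)}(A,U)\,a_{n-i}^{(m)}(B,U')\,d\xi,
\end{multline*}
where
$$c_{i,m}=\frac{(-1)^{m+1}}2\left(\psi\Big(\frac{m+i}2\Big)+\psi\Big(\frac{m+n-i}2\Big)\right).$$
\end{Theorem}
\begin{proof}
We apply \eqref{eq_convolution} with the Gaussian density. The terms containing $a_0$ give the first line. For $a\in\calT_i$ and $b\in\calT_{n-i}$ with $1\leq i\leq n-1$, it remains to compute $I(0)$, where
$$I(\epsilon)=(2\pi)^{-n/2}\iint e^{-|\xi+\xi'|^2/2}\,|\xi|^{-\epsilon}\,a(\xi)\,b(\xi')\,d\xi\,d\xi'.$$
Since $a(\xi)$ is divisible by $\xi^2$ and $b(\xi')$ by $\xi'^2$,
\begin{equation}\label{eq_sine}
|a(\xi)\,b(\xi')|\leq C\,|\xi|^{i-n}\,|\xi'|^{-i}\sin^2\angle(\xi,\xi').
\end{equation}
For $|\xi+\xi'|\leq|\xi|/2$ the sine is at most $2|\xi+\xi'|/|\xi|$. So the integrands for $0\leq\epsilon\leq\frac12$ have a common integrable majorant, and $I(\epsilon)\to I(0)$.

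For $\epsilon>0$ we may pass to Fourier transforms. In polar coordinates this gives
$$I(\epsilon)=(2\pi)^{-n}\int_0^\infty r^{\epsilon-1}e^{-r^2/2}\,dr\;\sum_m\gamma_{i-\epsilon,m}\,\gamma_{n-i,m}\int_Sa^{(m)}b^{(m)}\,d\xi.$$
The radial integral is $\epsilon^{-1}+O(1)$. By \eqref{eq_gamma}, $\gamma_{i,m}\gamma_{n-i,m}=(-1)^m(2\pi)^n$, and by \eqref{eq_sine},
\begin{equation}\label{eq_cancel}
\sum_m(-1)^m\int_Sa^{(m)}b^{(m)}\,d\xi=\int_Sa(\xi)\,b(-\xi)\,d\xi=0.
\end{equation}
Thus the pole cancels, and
$$I(0)=-\sum_m(-1)^m\left.\frac{\partial_p\gamma_{p,m}}{\gamma_{p,m}}\right|_{p=i}\int_Sa^{(m)}b^{(m)}\,d\xi.$$
The logarithmic derivative equals $\log2+\frac12\psi(\frac{m+i}2)+\frac12\psi(\frac{m+n-i}2)$. The term $\log2$ drops out by \eqref{eq_cancel}.
\end{proof}

By \eqref{eq_cancel} and its analogue for the even parts of $a$ and $b$, only differences $c_{i,m}-c_{i,m+2}$ matter, and these are rational. For $H=\mathrm{SO}(3)$ one has $c_{1,0}-c_{1,2}=\frac32$. With the values of $a_1$ and $a_2$ given above, this yields the classical coefficient $\frac12$ of $\Delta_2\otimes\Delta_1$ in $K(\Delta_0)$.

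\end{document}
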